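\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dal}{\mathrm{D}_t^\alpha}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}(r)}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}

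\title[Range of validity of the fractional JMGT equations]{The range of validity of the fractional Jordan--Moore--Gibson--Thompson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jordan--Moore--Gibson--Thompson (JMGT) equation and its versions of fractional order $\alpha$ are obtained by formal approximation from compressible flow with a relaxing heat flux. We determine how well they describe this flow. For smooth periodic waves with Mach number $\eps$, relaxation time $\tau\le1$, and sound diffusivity $\delta$ with viscous part $\nu$, we show that the relative error on the time scale $(\eps+\delta)^{-1}$ has the exact order $\tau^\alpha(\eps+\nu)/(\eps+\delta)$, up to terms of order $\eps+\delta$. The lower bound holds for every nonzero wave. For $\alpha<1$, the upper bound holds as long as $\tau^{2\alpha}(\eps/\delta)^{1+\alpha}$ stays bounded, and we show that beyond this threshold the equation has an instability that the flow does not have. In particular, when nonlinearity and dissipation are of comparable strength, the JMGT equations are no more accurate in order than the classical equations without relaxation. If the relaxation operator is also applied to the nonlinear and viscous terms, the error is of order $\eps+\delta$ uniformly in $\tau$. The results cover the Westervelt, Kuznetsov, and Blackstock nonlinearities.
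\end{abstract}

\maketitle

\section{Introduction}

A model of high-intensity ultrasound in tissue has to account for two effects at once: the medium responds with a memory, and the wave distorts as it travels~\cite{HB,Holm}. The Jordan--Moore--Gibson--Thompson (JMGT) equation and its time-fractional versions are designed to include both. For the dimensionless velocity potential $\psi$, they read
\begin{equation}\label{intro}
(1+\tau^\alpha\Dal)(\psi_{tt}-\Delta\psi)-\delta\Delta\psi_t=\eps\cN(\psi),\qquad 0<\alpha\le1 .
\end{equation}
Here $\eps$ is the Mach number, $\delta$ the sound diffusivity, $\tau$ the thermal relaxation time, $\Dal$ the Caputo--Djrbashian derivative, and $\cN$ a quadratic nonlinearity. Equation \eqref{intro} was obtained from the balance laws of a fluid by Jordan~\cite{Jordan} for $\alpha=1$ and by Kaltenbacher and Nikoli\'c~\cite{KN22} for $\alpha<1$. Both derivations are formal and one-dimensional, and both assume $\tau^\alpha=O(\eps)$.

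Nikoli\'c~\cite{Nik} asks how far these equations reflect the physics and approaches the question through the limit $\tau\searrow0$. For $\alpha>1/2$, fixed $\delta>0$, and small data on a fixed time interval, she proves convergence to the Westervelt, Kuznetsov, or Blackstock equation. This relates two approximate models to each other. It leaves open whether \eqref{intro} approximates the motion of the fluid, and whether the relaxation terms bring it any closer to that motion than the classical equations are.

The purpose of this paper is to answer these two questions. We compare \eqref{intro} with the full compressible Navier--Stokes or Euler system with the (fractional) Maxwell--Cattaneo law, for a general equation of state in up to three dimensions. The waves are smooth and periodic, and their profile is not assumed to be small. Let $\delta=\nu+\chi$ be the splitting of the diffusivity into its viscous and thermal parts, and let $\sigma=\eps+\delta$. Nonlinearity or dissipation becomes visible after a time of order $1/\sigma$. On this time scale, the relative error $\cE$ in pressure and velocity satisfies the two-sided bounds
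\begin{equation}\label{summary}
\cE+\sigma\ \asymp\
\begin{cases}
\sigma+\tau^\alpha(\eps+\nu)/\sigma&\text{for equation \eqref{intro}},\\
\sigma+\tau^\alpha\chi/\sigma&\text{for the classical equations}.
\end{cases}
\end{equation}
Thus \eqref{intro} is a valid approximation precisely when $\tau^\alpha(\eps+\nu)\ll\sigma$, and it improves on the classical equations precisely when $\eps+\nu\ll\chi\ll\tau^\alpha$. The loss of accuracy comes from the terms on which the relaxation operator does not act. Indeed, we prove that
\begin{equation}\label{introR}
(1+\tau^\alpha\Dal)\big(\psi_{tt}-\Delta\psi-\nu\Delta\psi_t-\eps\cN(\psi)\big)=\chi\Delta\psi_t
\end{equation}
has error $O(\sigma)$, with no relation imposed between $\eps$, $\nu$, $\chi$, and $\tau$.

The upper bound for \eqref{intro} requires estimates up to times of order $1/\eps$ that survive the limit $\delta\searrow0$, in which the constants of~\cite{Nik} blow up. For $\alpha=1$ we assume $\eps\lesssim\delta$. For $0<\alpha<1$ we show that such estimates hold if
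\begin{equation}\label{introTheta}
\tau^{2\alpha}(\eps/\delta)^{1+\alpha}\lesssim1 .
\end{equation}
In the range $\eps\le\tau^\alpha\le1$, where relaxation can be resolved at all, we show that they fail when \eqref{introTheta} fails. Short waves are then amplified in the compressed parts of a long wave, although the flow itself stays regular.

The key idea is to write the inverse of $1+\tau^\alpha\Dal$ as an average of exponential relaxations. This makes the memory term dissipative in the symmetric hyperbolic form of the flow, and lets us replace it by a Fourier multiplier on travelling waves. For \eqref{intro}, we use the test function $\psi_{tt}-\Delta\psi$ of~\cite{Nik} and couple it with a second estimate, one derivative lower, in which the kernel is cut at a time adapted to $\eps/\delta$. The lower bounds follow by testing with slowly modulated free waves, which isolates the resonant part of the neglected terms.

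The large literature on the JMGT equation is reviewed in~\cite{Ksurvey}. The limit $\tau\searrow0$ is also studied in~\cite{BCL,KN19} for $\alpha=1$ and in~\cite{KN24,Meliani} for nonlocal equations. The limit $\delta\searrow0$ with $\alpha=1$ and fixed $\tau$ is treated in~\cite{KN21}. For flows with Cattaneo-type laws and their Fourier limit, see~\cite{CKX,HR}. Closest to our upper bounds is the work of Dekkers, Khodygo, and Rozanova-Pierrat~\cite{DKR}, who justify the Kuznetsov equation from the \emph{isentropic} Navier--Stokes and Euler systems by means of correctors and an $L^2$ stability estimate. We follow the same general scheme in Section~\ref{Sec:Upper}. To our knowledge, \eqref{intro} has not previously been compared rigorously with the balance laws, even for $\alpha=1$.

The paper is organized as follows. Section~\ref{Sec:Models} introduces the flow and the acoustic equations, and Section~\ref{Sec:Prelim} collects properties of the relaxation kernel. Sections~\ref{Sec:Flow} and~\ref{Sec:J} contain the uniform estimates; the one under condition \eqref{introTheta} is Theorem~\ref{Thm:J}. The main results, Theorems~\ref{Thm:Upper} and~\ref{Thm:Lower}, are proved in Section~\ref{Sec:Limit} and give \eqref{summary}. The sharpness of \eqref{introTheta} is Theorem~\ref{Thm:Unstable} in Section~\ref{Sec:Unstable}.

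\section{Models of sound waves in thermally relaxing media}\label{Sec:Models}

We work on $\T^d=(\mathbb{R}/2\pi\mathbb{Z})^d$, $d\in\{1,2,3\}$. The density $\rho$, velocity $v$, and temperature $\theta$ of the fluid obey
\begin{equation}\label{flow}
\left\{\begin{aligned}
&\rho_t+\Div(\rho v)=0,\\
&\rho(v_t+v\cdot\nabla v)+\nabla P=\Div\bS(v),\\
&\rho\theta(S_t+v\cdot\nabla S)+\Div q=\bS(v):\nabla v,\\
&(1+\tau^\alpha\Dal)q=-\kappa\nabla\theta,\qquad q|_{t=0}=0,
\end{aligned}\right.
\end{equation}
where $\bS(v)=\mu(\nabla v+\nabla v^T)+(\mu_B-\frac23\mu)(\Div v)I$. We assume $\mu,\mu_B\ge0$, so that inviscid fluids are included, as well as $\kappa>0$ and $\alpha,\tau\in(0,1]$. The flux law is that of~\cite{CM}, with the initial value used in~\cite{Nik}. For $\alpha<1$,
\[
\Dal f=\big(\fK*(f-f(0))\big)_t,\qquad \fK(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},
\]
where $*$ is convolution over $(0,t)$, and $\mathrm{D}_t^1=\partial_t$. We write $\cR f$ for the solution $y$ of $(1+\tau^\alpha\Dal)y=f$ with $y(0)=0$. The flux law then means $q=-\kappa\cR\nabla\theta$.

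The pressure $P=\rho^2F_\rho$ and the entropy $S=-F_\theta$ come from a smooth free energy $F(\rho,\theta)$. At the ambient state $(\rho,\theta)=(1,1)$, where they equal $P_0$ and $S_0$, we assume
\[
P_\rho>0,\qquad S_\theta>0,\qquad P_\theta\ne0 .
\]
Since $S_\rho=-P_\theta/\rho^2$, the map $(\rho,\theta)\mapsto(P,S)$ has Jacobian $J_0=P_\rho S_\theta+P_\theta^2>0$ there. With $(P,S)$ as independent variables, the sound speed is defined by $c^{-2}=\partial_P\rho$. We normalize its ambient value to $1$ and set, at the ambient state,
\[
a=\partial_P\theta=-\partial_S\rho=\frac{P_\theta}{J_0}\neq0,\qquad b=\partial_S\theta=\frac{P_\rho}{J_0}>0,\qquad 2\beta-1=\partial_P(\rho c^2).
\]
Thus $\beta=1+B/(2A)$ is the usual coefficient of nonlinearity. Further, let
\[
\nu=\tfrac43\mu+\mu_B,\qquad \chi=a^2\kappa,\qquad \delta=\nu+\chi,\qquad \sigma=\eps+\delta .
\]
Then $\delta$ is the classical sound diffusivity. For $\eps>0$, we scale the unknowns as
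\[
(\rho,v,\theta)=(1+\eps\varrho,\ \eps w,\ 1+\eps\vartheta),\qquad P=P_0+\eps p,\qquad S=S_0+\eps s,
\]
and prescribe the acoustic initial data
\begin{equation}\label{flowdata}
(p,w,s)|_{t=0}=(\psi_1,-\nabla\psi_0,0).
\end{equation}

\noindent\textbf{The acoustic equations to be compared.} Let $\Box=\partial_t^2-\Delta$ and
\[
\cN(\psi)=2\beta_1\psi_t\psi_{tt}+2\beta_2\psi_t\Delta\psi+2\beta_3\nabla\psi\cdot\nabla\psi_t,\qquad \beta_1+\beta_2+\beta_3=\beta .
\]
The choices $(\beta,0,0)$, $(\beta-1,0,1)$, and $(0,\beta-1,1)$ give the Westervelt, Kuznetsov, and Blackstock nonlinearities. We consider four equations and attach to each a number $e\in[0,1]$:
\begin{align}
\Box\psi&=\cR\big(\delta\Delta\psi_t+\eps\cN(\psi)\big), & e&=\tau^\alpha(\eps+\nu)/\sigma,\tag{J}\label{J}\\
\Box\psi&=\delta\Delta\psi_t+\eps\cN(\psi), & e&=\tau^\alpha\chi/\sigma,\tag{K}\label{K}\\
\Box\psi&=(\nu+\chi\cR)\Delta\psi_t, & e&=\eps/\sigma,\tag{L}\label{L}\\
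\Box\psi&=(\nu+\chi\cR)\Delta\psi_t+\eps\cN(\psi), & e&=0.\tag{R}\label{R}
\end{align}
Unless stated otherwise, $(\psi,\psi_t)|_{t=0}=(\psi_0,\psi_1)$. Equation \eqref{J} is \eqref{intro} with the third initial condition $\psi_{tt}(0)=\Delta\psi_0$; other third data are allowed in Theorem~\ref{Thm:Lower}. Equation \eqref{K} comprises the classical models, \eqref{R} is \eqref{introR}, and \eqref{L} is its linearization. For $\nu=0$ and $d=1$, a form of \eqref{R} appears as an intermediate step of the formal derivations in~\cite{Jordan,KN22}. The classical equations for relaxing fluids have the same structure; see~\cite{HB}.

\section{Preliminaries and properties of the relaxation kernel}\label{Sec:Prelim}

\noindent\emph{Notation.} The torus carries the normalized measure, and $\langle\cdot,\cdot\rangle_j$ and $\|\cdot\|_j$ are the inner product and norm of $H^j(\T^d)$. We write $\partial\psi=(\psi_t,\nabla\psi)$ and
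\[
\cU(t)=L^\infty(0,t;H^6)\cap W^{1,\infty}(0,t;H^4).
\]
The data $\psi_0,\psi_1$ have mean zero and satisfy, for an arbitrary $M\ge1$,
\begin{equation}\label{data}
\|(\psi_1,\nabla\psi_0)\|_6+\frac\delta\sigma\|(\psi_1,\nabla\psi_0)\|_7\le M .
\end{equation}
Since $\delta\le\sigma$, any fixed data in $H^8\times H^7$ are admissible. Constants, including those hidden in $\lesssim$, may depend on $\alpha$, $F$, the $\beta_i$, and the bounds named in each statement. They never depend on $\eps,\mu,\mu_B,\kappa$, or $\tau$. We always assume $\sigma\le1$, and write $f=O_j(\eta)$ if $\sup_t\|f(t)\|_j\lesssim\eta$. We use Moser's composition estimate and the inequalities
\begin{equation}\label{moser}
\|fg\|_j\lesssim\|f\|_6\|g\|_j,\qquad \|[\partial_x^\iota,f]g\|_0\lesssim\|\nabla f\|_5\|g\|_5\qquad(0\le j\le6,\ |\iota|\le6);
\end{equation}
see~\cite[Ch.\ 2]{Majda}.

\smallskip
\noindent\emph{The kernel.} We have $\cR f=R*f$, where $R$ has the Laplace transform
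\begin{equation}\label{stieltjes}
\widehat R(z)=\frac1{1+(\tau z)^\alpha}=\int_0^\infty\frac r{r+z}\dm .
\end{equation}
Here $\mathfrak m$ is a probability measure. For $\alpha=1$ it is the point mass at $1/\tau$. For $\alpha<1$ it has the density $\frac{\sin\alpha\pi}{\pi r}\big((\tau r)^\alpha+2\cos\alpha\pi+(\tau r)^{-\alpha}\big)^{-1}$; see~\cite{Mainardi}. Hence $R\ge0$, $\int_0^\infty R=1$, and
\[
\cR f=\int_0^\infty\cR_rf\dm,\qquad \cR_rf(t)=\int_0^tre^{-r(t-t')}f(t')\dd t'.
\]
The first expression in \eqref{stieltjes} also gives
\begin{equation}\label{omega}
\int_0^\infty\frac{\dm}{1+r}=1-\widehat R(1)\le\tau^\alpha,\qquad |1-\widehat R(i\lambda)|\ge\frac{\tau^\alpha}2\quad(\lambda\in\mathbb{R},\ |\lambda|\ge1).
\end{equation}

\begin{lemma}\label{Lem:R}
Let $f\in L^2(0,t;H)$, where $H$ is a Hilbert space. Then
\begin{enumerate}
\item[(i)] $\|\cR f\|_{L^\infty(H)}\le\|f\|_{L^\infty(H)}$, and $(\cR(f-f(0)))_t=\cR f_t$ if $f\in W^{1,1}(0,t;H)$;
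\item[(ii)] $\int_0^t\langle\cR f,f\rangle\ge\int_0^t\|\cR f\|^2$;
\item[(iii)] $\|\cR f-f\|_{L^1(0,t;H)}\le3\tau^\alpha(1+t)\|f\|_{W^{1,\infty}(H)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. The function $g=\cR_rf$ satisfies $f=g+g_t/r$ and $g(0)=0$, so $\int_0^t\langle g,f\rangle\ge\int_0^t\|g\|^2$. Integration in $r$ and Jensen's inequality give (ii). Next, $f-g=g_t/r=e^{-rt}f(0)+r^{-1}\cR_rf_t$. Together with $\|g\|_{L^\infty}\le\|f\|_{L^\infty}$, this yields
\[
\|f-g\|_{L^1(0,t;H)}\le\min\{2,1/r\}(1+t)\|f\|_{W^{1,\infty}(H)} .
\]
As $\min\{2,1/r\}\le3/(1+r)$, part (iii) follows from \eqref{omega}.
\end{proof}

\noindent\emph{The nonlinearity.} We will use the two representations
\begin{equation}\label{Nforms}
\cN(\psi)=\cN_0(\psi)+2\beta_1\psi_t\Box\psi=\partial_tQ(\psi)+2\beta_2\Div(\psi_t\nabla\psi),
\end{equation}
where $\cN_0(\psi)=2(\beta-\beta_3)\psi_t\Delta\psi+2\beta_3\nabla\psi\cdot\nabla\psi_t$ and $Q(\psi)=\beta_1\psi_t^2+(\beta_3-\beta_2)|\nabla\psi|^2$. Integrating any of the four equations in space and time, we find from \eqref{Nforms} and Lemma~\ref{Lem:R}(i) that
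\begin{equation}\label{mean}
\Big|\int_{\T^d}\psi_t(t)\Big|\lesssim\eps\sup_{[0,t]}\|\partial\psi\|_0^2 .
\end{equation}

\section{Uniform estimates for the flow and the second-order equations}\label{Sec:Flow}

Apart from \eqref{J}, all our problems can be written as
\begin{equation}\label{sym}
A_0(\eps U)U_t+\sum_{j=1}^dA_j(\eps U)\partial_jU=\cL U+\eps g(U)+f,
\end{equation}
with symmetric matrices $A_j$ that are smooth near $0$ and $A_0(0)>0$. Let $D_t=\partial_t+\eps w\cdot\nabla$ and $\cV w=\Div\bS(w)=\mu\Delta w+(\nu-\mu)\nabla\Div w$. We need three instances, displayed with $f=0$.

The first is the flow \eqref{flow}, with $U=(\varrho,w,\vartheta)$:
\begin{equation}\label{symflow}
\left\{\begin{aligned}
\rho^{-1}\theta P_\rho D_t\varrho+\theta P_\rho\Div w&=0,\\
\rho\theta D_tw+\theta P_\rho\nabla\varrho+\theta P_\theta\nabla\vartheta&=\cV w+\eps\vartheta\cV w,\\
\rho\theta S_\theta D_t\vartheta+\theta P_\theta\Div w&=\kappa\cR\Delta\vartheta+\eps\bS(w):\nabla w .
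\end{aligned}\right.
\end{equation}
Here $g(U)=(0,\vartheta\cV w,\bS(w):\nabla w)$. The symmetrizer is chosen so that the memory term has a constant coefficient. The second is the reduced system for $U=(p,w)$, with $g=0$:
\begin{equation}\label{reduced}
\left\{\begin{aligned}
(1-\eps(2\beta-1)p)p_t+\eps w\cdot\nabla p+\Div w&=\chi\cR\Delta p,\\
(1+\eps p)w_t+\eps w\cdot\nabla w+\nabla p&=\cV w .
\end{aligned}\right.
\end{equation}
The third is \eqref{R}, written for $U=(u,z)=(\psi_t,\nabla\psi)$, again with $g=0$:
\begin{equation}\label{symwave}
\left\{\begin{aligned}
(1-2\eps\beta_1u)u_t-2\eps\beta_3z\cdot\nabla u-(1+2\eps\beta_2u)\Div z&=(\nu+\chi\cR)\Delta u,\\
(1+2\eps\beta_2u)(z_t-\nabla u)&=0 .
\end{aligned}\right.
\end{equation}
The potential is recovered as $\psi=\psi_0+\int_0^tu$. Replacing $(\nu,\chi)$ by $(\delta,0)$ gives \eqref{K}, and replacing the $\beta_i$ by zero gives \eqref{L}.

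In each case $\cL$ is block diagonal, with blocks $0$, $\cV$, or $(\nu'+\kappa'\cR)\Delta$, where $0\le\nu',\kappa'\lesssim\sigma$. Let $\cD_j(U)$ be the sum, over the nonzero blocks, of
\[
\mu\|\nabla w\|_j^2+(\nu-\mu)\|\Div w\|_j^2\qquad\text{or}\qquad\nu'\|\nabla u\|_j^2+\kappa'\|\cR\nabla u\|_j^2,
\]
where $w$ or $u$ is the component on which the block acts. By Lemma~\ref{Lem:R}(ii),
\begin{equation}\label{diss}
-\int_0^t\langle\cL U,U\rangle_j\ge\int_0^t\cD_j(U),\qquad \|\cL U\|_5^2\lesssim\cD_6(U).
\end{equation}
Moreover, if $\|U\|_6\lesssim1$, then
\begin{equation}\label{g1}
\|g(U)\|_4\lesssim1,\qquad\|g(U)\|_5^2\lesssim\cD_6(U),\qquad|\langle g(U),U\rangle_6|\lesssim1+\cD_6(U),
\end{equation}
and if $\|U\|_4+\|U'\|_4\lesssim1$, then
\begin{equation}\label{g2}
|\langle g(U)-g(U'),U-U'\rangle_0|\lesssim\|U-U'\|_0^2+\cD_0(U-U').
\end{equation}
For the heating term, these bounds hold because $\|\bS(w)\|_j^2\lesssim\cD_j$ and the form $\bS(w):\nabla w'$ is symmetric. The factor with the most derivatives, or the difference $w-w'$, can therefore be placed inside $\bS$. For the term $\vartheta\cV w$, they follow from \eqref{moser} and one integration by parts, which gives
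\[
|\langle\vartheta\cV\tilde w,\tilde w\rangle_0|\lesssim\|\vartheta\|_{W^{1,\infty}}\big(\mu\|\nabla\tilde w\|_0^2+(\nu-\mu)\|\Div\tilde w\|_0^2+\|\tilde w\|_0^2\big)
\]
for $\tilde w=\partial_x^\iota w$ or $\tilde w=w-w'$.

\begin{proposition}\label{Prop:Sym}
Consider one of the above instances of \eqref{sym} and let $M'>0$. There exist $T_0\in(0,1]$ and $\sigma_0>0$ such that the following holds for $\sigma\le\sigma_0$.
\begin{enumerate}
\item[(i)] If $\|U(0)\|_6\le M'$ and $f=0$, there is a unique solution $U\in\cU(T_0/\eps)$, and $\|U\|_{\cU(T_0/\eps)}\lesssim1$.
\item[(ii)] Let $t\le1/\eps$. If $U$ and $U'$ are solutions with sources $f$ and $f'$, bounded by $M'$ in $L^\infty(0,t;H^4)\cap W^{1,\infty}(0,t;H^2)$, then
\[
\|U-U'\|_{L^\infty(0,t;L^2)}\lesssim\|U(0)-U'(0)\|_0+\|f-f'\|_{L^1(0,t;L^2)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Pi_n$ be the projection onto the frequencies $|k|\le n$. We apply $\Pi_n$ to \eqref{sym} and to the data, and seek $U=\Pi_nU$. This is a finite-dimensional Volterra system with an integrable kernel. It has a local solution, which continues as long as $\eps U$ stays small; see~\cite[Ch.\ 12]{GLS}.

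Suppose that $\|U\|_6\le M_1$ on $[0,t]$, and let the hidden constants depend on $M_1$. Since $\|A_0(\eps U)-A_0(0)\|_6\lesssim\eps$, a Neumann series shows that $\Pi_nA_0(\eps U)$ has a uniformly bounded inverse on $\Pi_nH^j$ for $j\le6$ and small $\sigma_0$. By the equation, \eqref{diss}, and \eqref{g1},
\[
\|U_t\|_4\lesssim1,\qquad\|U_t\|_5^2\lesssim1+\cD_6(U).
\]
Apply $\partial_x^\iota$, $|\iota|\le6$, to the equation and test with $\partial_x^\iota U$. The derivatives of the coefficients are $O(\eps)$ in $L^\infty$. By \eqref{moser}, the commutators are $O(\eps(1+\|U_t\|_5))$ in $L^2$. Hence
\[
\frac12\sum_{|\iota|\le6}\langle A_0\partial_x^\iota U,\partial_x^\iota U\rangle_0\Big|_0^t+\int_0^t\cD_6(U)\le C(M_1)\,\eps\int_0^t\big(1+\cD_6(U)\big).
\]
For small $\sigma_0$, we obtain $\|U(t)\|_6^2\le C_0M'^2+C(M_1)\eps t$, where $C_0\geq1$ depends only on $A_0(0)$. We take $M_1^2=C_0M'^2+2$ and $T_0\le1/C(M_1)$. By continuity, the bound $\|U\|_6\le M_1$ then holds on $[0,T_0/\eps]$ for all $n$. A subsequence converges in $C([0,T_0/\eps];H^5)$ and weakly-$*$ in $\cU(T_0/\eps)$ to a solution.

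(ii) The difference $V=U-U'$ satisfies
\[
A_0(\eps U)V_t+\sum_jA_j(\eps U)\partial_jV=\cL V+\eps(g(U)-g(U'))+f-f'+\tilde f,
\]
with $\|\tilde f\|_0\lesssim\eps\|V\|_0$. We test with $V$ and use \eqref{diss} and \eqref{g2}. After absorbing $\eps\cD_0(V)$, we have
\[
\|V(t)\|_0^2\lesssim\|V(0)\|_0^2+\int_0^t\big(\eps\|V\|_0^2+\|f-f'\|_0\|V\|_0\big),
\]
and Gr\"onwall's inequality gives the claim. The only smallness used here is that of $\eps(\|U\|_4+\|U'\|_4)$. This quantity is continuous in time for elements of $\cU$, so the same estimate gives uniqueness in (i).
\end{proof}

By \eqref{flowdata} and \eqref{data}, the initial value of $(\varrho,w,\vartheta)$ is bounded in $H^6$. Thus the flow and the solutions of \eqref{K}, \eqref{L}, and \eqref{R} exist on $[0,T_0/\eps]$, with $T_0=T_0(M)$. The latter three satisfy
\begin{equation}\label{bounds}
\partial\psi=O_6(1),\qquad\Box\psi=O_4(\sigma).
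\end{equation}

\section{Uniform estimates for the fractional JMGT equation}\label{Sec:J}

In \eqref{J}, the memory acts on the top-order nonlinear terms and destroys their symmetry. The damping has to make up for this. The relevant parameter is
\[
\Theta=\tau^{2\alpha}(\eps/\delta)^{1+\alpha}\quad\text{if }\alpha<1,\qquad\Theta=\eps/\delta\quad\text{if }\alpha=1 .
\]

\begin{theorem}[Uniform well-posedness below the threshold]\label{Thm:J}
Let $M,\Theta_0\ge1$. There exist $T_0\in(0,1]$ and $\sigma_0>0$ such that, if $\sigma\le\sigma_0$, $\Theta\le\Theta_0$, and \eqref{data} holds, then \eqref{J} has a unique solution with $\partial\psi\in\cU(T_0/\eps)$. It satisfies \eqref{bounds} and $\frac\delta\sigma\partial\psi=O_7(1)$.
\end{theorem}

\begin{proof}
We consider the Galerkin problem $\psi=\Pi_n\psi$,
\[
y:=\Box\psi=\cR f,\qquad f=\delta\Delta\psi_t+\eps\Pi_n\cN(\psi),
\]
with projected data. This is a Volterra system for $y$, with a continuous solution that continues as long as it stays bounded. Set
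\[
X=\|\partial\psi\|_6,\qquad Y^2=\|\nabla\psi_t\|_6^2+\|\Delta\psi\|_6^2,
\]
so that $X(0)\le M$ and $Y(0)\le2M\sigma/\delta$. Suppose that
\begin{equation}\label{boot}
X\le M_1:=4M(1+\Theta_0)+2,\qquad \frac\delta\sigma Y\le M_2\qquad\text{on }[0,t],\quad t\le T_0/\eps .
\end{equation}
We show that both inequalities are then strict. The constants below do not depend on $M_2\ge5M$, and $\sigma_0$ is chosen last. We write $\|\cdot\|$ for the norm of $L^2(0,t;H^6)$.

By \eqref{Nforms} and Lemma~\ref{Lem:R}(i), after absorbing the term $\eps\psi_ty$,
\begin{equation}\label{ysup}
\sup\|y\|_4\lesssim\sigma,\qquad\sup\|y\|_5\le CM_2\sigma\le1 .
\end{equation}

\emph{Testing with $y$.} We have $\langle\Delta\psi_t,y\rangle_6=-\frac12(Y^2)_t$ and $\|\cN(\psi)\|_6\lesssim Y+\|y\|_6$. Lemma~\ref{Lem:R}(ii) gives $\|y\|^2\le\int_0^t\langle f,y\rangle_6$, and so
\begin{equation}\label{ytest}
\|y\|^2+\delta Y(t)^2\le\delta Y(0)^2+C\eps^2\int_0^tY^2 .
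\end{equation}
Suppose first that $\eps\le\Theta_0\delta$. Then $Y(t)\le Y(0)e^{C\Theta_0\eps t}\le2Y(0)$ for small $T_0$. Hence $\frac\delta\sigma Y\le4M$. Poincar\'e's inequality and \eqref{mean} give $X\le Y+C\eps<M_1$. This settles the case $\eps\le\Theta_0\delta$.

From now on let $\eps>\Theta_0\delta$, so that $\alpha<1$ and $\sigma\le2\eps$. With $I=\delta\int_0^tY^2$, estimate \eqref{ytest} and $\psi_{tt}=\Delta\psi+y$ yield
\begin{equation}\label{yI}
\|y\|^2\lesssim\frac{\eps^2}\delta(1+I),\qquad\|\psi_{tt}\|^2\lesssim\frac{1+I}\delta,\qquad\Big(\frac\delta\sigma Y(t)\Big)^2\lesssim1+I .
\end{equation}
We also have the identity $\|\Delta\psi\|^2=\langle\psi_t,\Delta\psi\rangle_6\big|_0^t+\|\nabla\psi_t\|^2-\int_0^t\langle y,\Delta\psi\rangle_6$. Multiplying it by $\delta$ and using \eqref{boot} and \eqref{yI}, we find
\begin{equation}\label{equi}
I\lesssim\delta\|\nabla\psi_t\|^2+M_2\sigma .
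\end{equation}

\emph{Testing with $\psi_t$.} The equation $y+(\tau^\alpha\fK*y)_t=f$ gives
\begin{equation}\label{ptest}
\frac12X^2\Big|_0^t+\delta\|\nabla\psi_t\|^2=\eps\int_0^t\langle\cN(\psi),\psi_t\rangle_6-\int_0^t\langle(\tau^\alpha\fK*y)_t,\psi_t\rangle_6 .
\end{equation}
Let $\phi=\partial_x^\iota\psi$ with $|\iota|\le6$. By \eqref{moser} and \eqref{ysup},
\[
\partial_x^\iota\cN(\psi)=2\beta_1\psi_t\phi_{tt}+2\beta_2\psi_t\Delta\phi+2\beta_3\nabla\psi\cdot\nabla\phi_t+O_0(1).
\]
The second derivatives of $\psi$ are bounded, so integration by parts shows that
\[
\langle\partial_x^\iota\cN(\psi),\phi_t\rangle_0=\frac{\mathrm d}{\mathrm dt}\int_{\T^d}\psi_t\big(\beta_1\phi_t^2-\beta_2|\nabla\phi|^2\big)+O(1).
\]
The first term on the right of \eqref{ptest} is therefore $O(\eps+T_0)$.

For the second term, we pick $t_1>0$ and split $\tau^\alpha\fK=\fK_1+\fK_2$, where $\fK_2=\tau^\alpha\min\{\fK,\fK(t_1)\}$. Put
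\[
B_1=\|\fK_1\|_{L^1}=\frac{\alpha\tau^\alpha t_1^{1-\alpha}}{\Gamma(2-\alpha)},\qquad B_2=\fK_2(0)=\|\fK_2'\|_{L^1}=\frac{\tau^\alpha t_1^{-\alpha}}{\Gamma(1-\alpha)} .
\]
For every $t_1$,
\[
\big(B_1\eps/\delta\big)^\alpha\big(B_2\sqrt{\eps/\delta}\big)^{1-\alpha}=c_\alpha\sqrt\Theta .
\]
Given $\eta\in(0,1]$, we choose $t_1$ so that $B_1\eps/\delta=\eta$. Since $\Theta\le\Theta_0$, this forces $B_2\sqrt{\eps/\delta}\le C_\eta$. Now $\|(\fK_2*y)_t\|\le2B_2\|y\|$ and $\|\psi_t\|\lesssim\sqrt{T_0/\eps}$, so by \eqref{yI}
\[
\Big|\int_0^t\langle(\fK_2*y)_t,\psi_t\rangle_6\Big|\lesssim C_\eta\sqrt{T_0}\,(1+I).
\]
In the term with $\fK_1$ we integrate by parts in time. By \eqref{boot}, \eqref{ysup}, and \eqref{yI},
\[
\Big|\int_0^t\langle(\fK_1*y)_t,\psi_t\rangle_6\Big|\lesssim B_1\sup\|y\|_5\,\|\psi_t(t)\|_7+B_1\|y\|\,\|\psi_{tt}\|\lesssim M_2^2\sigma+\eta(1+I).
\]
Inserting these bounds and \eqref{equi} into \eqref{ptest}, we obtain, for some $c_0>0$,
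\[
X(t)^2+2c_0I\le M^2+C\big(\eta+C_\eta\sqrt{T_0}\big)(1+I)+CT_0+CM_2^2\sigma .
\]
We choose first $\eta$, then $T_0$, and then $\sigma_0=\sigma_0(M_2)$ so that $X(t)^2+c_0I\le M^2+1$. Then $X(t)<M_1$. By \eqref{yI}, $\frac\delta\sigma Y(t)$ is bounded by a constant that does not depend on $M_2$, and we fix $M_2$ larger than this constant.

By continuity, \eqref{boot} and \eqref{ysup} hold on $[0,T_0/\eps]$ for all $n$. We pass to the limit as in Proposition~\ref{Prop:Sym}.

\emph{Uniqueness.} Let $\psi'$ be another solution, $\bar\psi=\psi-\psi'$, and $\bar y=\Box\bar\psi$. Writing $\psi_t\psi_{tt}-\psi'_t\psi'_{tt}=\psi_t(\bar y+\Delta\bar\psi)+\bar\psi_t\psi_{tt}'$, we see that
\[
\|\cN(\psi)-\cN(\psi')\|_0\le C\|\bar y\|_0+C'\|\partial\bar\psi\|_1,
\]
where only $C'$ depends on $\psi'$. The argument for \eqref{ytest}, now in $L^2$, gives
\[
\int_0^t\|\bar y\|_0^2+\delta\|\nabla\partial\bar\psi(t)\|_0^2\le C''\int_0^t\|\partial\bar\psi\|_1^2 .
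\]
Since also $\|\partial\bar\psi(t)\|_0\le\int_0^t\|\bar y\|_0$, Gr\"onwall's inequality implies $\bar\psi=0$.
\end{proof}

\section{Limiting behavior at small Mach number}\label{Sec:Limit}

Fix $M,\Theta_0\ge1$ and an arbitrary $T>0$. Let $T_0$ be the smallest of the constants from Sections~\ref{Sec:Flow} and~\ref{Sec:J}. We compare the flow with an acoustic potential $\psi$ by means of
\[
\cE[\psi]=\sup_{0\le t\le t_*}\big(\|p-\psi_t\|_0+\|w+\nabla\psi\|_0\big),\qquad t_*=\min\Big\{\frac{T_0}\eps,\frac T\sigma\Big\}.
\]
Since $p$ and $w$ have been scaled to be of order one, this is a relative error.

\subsection{Upper bounds for the error}\label{Sec:Upper}
We show that both the flow and the acoustic potentials produce approximate solutions of \eqref{reduced}.

\begin{lemma}\label{Lem:Flow}
On $[0,t_*]$, the flow satisfies $s=O_2(\sigma)$, and $(p,w)$ solves \eqref{reduced} up to a source $O_0(\sigma^2)$.
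\end{lemma}

\begin{proof}
By Proposition~\ref{Prop:Sym}, the functions $p$, $w$, and $s$ are bounded in $\cU(t_*)$. Taylor expansion gives $\vartheta=ap+bs+O_6(\eps)$ and $\varrho=p-as+O_6(\eps)$. The entropy balance therefore reads
\begin{equation}\label{entropy}
D_ts=\kappa\cR\Delta(ap+bs)+O_4(\sigma^2).
\end{equation}
The momentum balance gives $w_t+\nabla p=O_4(\sigma)$, and hence $\Delta p=-\Div w_t+O_3(\sigma)$. We remove this oscillating term from \eqref{entropy} by setting
\[
\tilde s=s+\kappa a\,\cR\big(\Div w-\Div w(0)\big)=s+O_5(\sigma).
\]
By Lemma~\ref{Lem:R}(i), we have $D_t\tilde s-\kappa b\,\cR\Delta\tilde s=O_3(\sigma^2)$ and $\tilde s(0)=0$. We test with $\tilde s$ in $H^2$. As $b>0$, Lemma~\ref{Lem:R}(ii) gives
\[
\|\tilde s(t)\|_2^2\lesssim\int_0^t\big(\eps\|\tilde s\|_2^2+\sigma^2\|\tilde s\|_2\big).
\]
Thus $\|\tilde s(t)\|_2\lesssim\sigma^2t\lesssim\sigma$, and $s=O_2(\sigma)$.

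It follows that $D_ts=\kappa a\cR\Delta p+O_0(\sigma^2)$, and that
\[
\rho=1+\eps p+O_2(\sigma^2),\qquad(\rho c^2)^{-1}=1-\eps(2\beta-1)p+O_2(\sigma^2),\qquad-\rho^{-1}\partial_S\rho=a+O_2(\eps).
\]
We insert these expansions into the exact mass and momentum balances
\[
(\rho c^2)^{-1}D_tp+\Div w=-\rho^{-1}(\partial_S\rho)D_ts,\qquad\rho D_tw+\nabla p=\cV w,
\]
and recall that $\chi=a^2\kappa$.
\end{proof}

For a potential $\psi$, let $G[\psi]$ be the right-hand side of the equation under consideration minus that of \eqref{R}. Thus $G=0$ for \eqref{R}, while for \eqref{J}, \eqref{K}, and \eqref{L}, respectively,
\begin{equation}\label{defects}
G[\psi]=(\cR-1)\big(\nu\Delta\psi_t+\eps\cN(\psi)\big),\qquad\chi(1-\cR)\Delta\psi_t,\qquad-\eps\cN(\psi).
\end{equation}
In the next lemma, the corrector $\psi\psi_t$ is the classical substitution that links the Kuznetsov and Westervelt equations~\cite{Aanonsen}.

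\begin{lemma}\label{Lem:Cons}
Let $\psi$ solve one of the four equations on $[0,t_*]$ and satisfy \eqref{bounds}. Then
\begin{align*}
\tilde p&=\psi_t-\nu\Delta\psi+\tfrac\eps2(\psi_t^2-|\nabla\psi|^2)+\eps(\beta_3-1)(\psi_t^2+\psi\Delta\psi),\\
\tilde w&=-\nabla\big(\psi+\eps(\beta_3-1)\psi\psi_t\big)
\end{align*}
differ from $(\psi_t,-\nabla\psi)$ by $O(\sigma)$ in $L^\infty(H^5)\cap W^{1,\infty}(H^3)$. They solve \eqref{reduced} up to the source $(G[\psi],0)+O_0(\sigma^2)$.
\end{lemma}

\begin{proof}
By \eqref{mean} and $\eps t_*\le1$, the mean of $\psi$ is bounded. Hence $\psi=O_7(1)$ and $\psi_{tt}=O_4(1)$, which gives the first claim. Direct computation shows that
\[
\tilde w_t+\nabla\tilde p=-\nu\nabla\Delta\psi+\tfrac\eps2\nabla(\psi_t^2-|\nabla\psi|^2)-\eps(\beta_3-1)\nabla(\psi\Box\psi).
\]
The last term is $O_0(\sigma^2)$. Up to $O_0(\sigma^2)$, the first term equals $\cV\tilde w$ and the second equals $-\eps(\tilde p\tilde w_t+\tilde w\cdot\nabla\tilde w)$. This is the second equation of \eqref{reduced}.

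The identity $\partial_t(\psi_t^2+\psi\Delta\psi)-\Delta(\psi\psi_t)=\partial_t(\psi_t^2-|\nabla\psi|^2)$ gives
\[
\tilde p_t+\Div\tilde w=\Box\psi-\nu\Delta\psi_t+\eps(2\beta_3-1)(\psi_t\psi_{tt}-\nabla\psi\cdot\nabla\psi_t).
\]
The remaining terms of the first equation, moved to the left, add up to
\[
-\eps(2\beta-1)\psi_t\psi_{tt}-\eps\nabla\psi\cdot\nabla\psi_t-\chi\cR\Delta\psi_t+O_0(\sigma^2).
\]
The quadratic terms in these two displays combine to $-\eps\cN(\psi)-2\eps\beta_2\psi_t\Box\psi$. The total is therefore
\[
\Box\psi-(\nu+\chi\cR)\Delta\psi_t-\eps\cN(\psi)+O_0(\sigma^2)=G[\psi]+O_0(\sigma^2).\qedhere
\]
\end{proof}

\begin{theorem}[Approximation of the flow]\label{Thm:Upper}
Let $\alpha\in(0,1]$, $M,\Theta_0\ge1$, and $T>0$. There exist $\sigma_0,C>0$ such that the following holds for all $\sigma\le\sigma_0$, $\tau\in(0,1]$, and data satisfying \eqref{data}. Consider one of the equations \eqref{J}, \eqref{K}, \eqref{L}, \eqref{R}, and in the case of \eqref{J} assume $\Theta\le\Theta_0$. Then its solution $\psi$ and the flow \eqref{flow}, \eqref{flowdata} exist on $[0,t_*]$, and
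\[
\cE[\psi]\le C(\sigma+e).
\]
\end{theorem}

\begin{proof}
Existence and \eqref{bounds} were shown in Sections~\ref{Sec:Flow} and~\ref{Sec:J}. We apply Proposition~\ref{Prop:Sym}(ii) for system \eqref{reduced} to $(p,w)$ and $(\tilde p,\tilde w)$. Their initial values differ by $O(\sigma)$. Lemmas~\ref{Lem:Flow} and~\ref{Lem:Cons} give
\[
\cE[\psi]\lesssim\sigma+\sigma^2t_*+\|G[\psi]\|_{L^1(0,t_*;L^2)} .
\]
By \eqref{bounds}, the functions $\Delta\psi_t$ and $\cN_0(\psi)$ are bounded in $W^{1,\infty}(L^2)$, and $\cN(\psi)-\cN_0(\psi)=O_0(\sigma)$. Since $1+t_*\lesssim1/\sigma$, Lemma~\ref{Lem:R}(iii) and \eqref{defects} yield $\|G[\psi]\|_{L^1(L^2)}\lesssim e+\sigma$ in each case.
\end{proof}

\subsection{Lower bounds for the error}
We now show that the term $e$ is present for every nonzero wave, and that no choice of initial values for $\psi$ removes it. A general third datum $\psi_{tt}(0)=\Delta\psi(0)+y_0$ in \eqref{intro} adds $E(t)y_0$ to the right-hand side of \eqref{J}, where
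\[
E(t)=1-(\cR1)(t)=\int_0^\infty e^{-rt}\dm .
\]

\begin{theorem}[Sharpness of the error bounds]\label{Thm:Lower}
Let $\alpha\in(0,1]$, $\beta\ne0$, and $T>0$. Fix mean-zero data $(\psi_0,\psi_1)\in H^8\times H^7$ for the flow, not both zero. There exist $\sigma_0,c_1,C>0$ such that, for all $\sigma\le\sigma_0$ and $\tau\in(0,1]$, every solution $\psi\in H^2((0,t_*)\times\T^d)$ of \eqref{J}, \eqref{K}, or \eqref{L} satisfies
\[
\cE[\psi]\ge c_1e-C\sigma .
\]
No condition is imposed on $\Theta$, $\psi(0)$, or $\psi_t(0)$. In \eqref{J}, any third datum with $\|y_0\|_0\le1$ is allowed.
\end{theorem}

\begin{proof}
\emph{Averaging against free waves.} Let $\cC=\{\xi=(k,\lambda):k\in\mathbb{Z}^d\setminus\{0\},\ \lambda=\pm|k|\}$. Fix $h\in C_c^\infty(0,1)$ with $h\ge0$ and $\int h=1$. For $1\le\ell\le t_*$ and $\xi\in\cC$, set
\[
\cA_\xi f=\frac1\ell\int_0^\ell h(t/\ell)e^{-i\lambda t}\hat f(t,k)\dd t,
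\]
where $\hat f(t,k)$ is the spatial Fourier coefficient. We will use only finitely many $\xi$, and constants may depend on them. Let $|f|_*=\sup_{[0,\ell]}\|f\|_{L^1(\T^d)}$. Integration by parts gives
\begin{equation}\label{av1}
\begin{gathered}
|\cA_\xi f|+|\cA_\xi f_t|+|\cA_\xi\nabla f|+|\cA_\xi\Delta f|\lesssim|f|_*,\\
|\cA_\xi\Box f|\lesssim\ell^{-1}|\partial f|_*,\qquad|\cA_\xi(Ey_0)|\lesssim\ell^{-2}.
\end{gathered}
\end{equation}
For the second bound, we used $e^{-i\lambda t}(\hat f_{tt}+\lambda^2\hat f)=(e^{-i\lambda t}(\hat f_t+i\lambda\hat f))_t$. For the third, we integrated $e^{-(r+i\lambda)t}$ twice and used $|r+i\lambda|\ge1$.

By Fubini's theorem, $\cA_\xi\cR_rf$ is obtained from $\cA_\xi f$ by replacing $h(t/\ell)$ with
\[
\int_0^\infty re^{-(r+i\lambda)t'}h\Big(\frac{t+t'}\ell\Big)\dd t'=\frac r{r+i\lambda}h(t/\ell)+O\Big(\frac1{\ell(1+r)}\Big).
\]
Integrating in $r$ and using \eqref{omega}, we find
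\begin{equation}\label{av2}
\big|\cA_\xi(\cR-1)f\big|\ge\frac{\tau^\alpha}2|\cA_\xi f|-C\frac{\tau^\alpha}\ell|f|_* .
\end{equation}

\emph{The resonant terms do not cancel.} Let $\Phi$ solve $\Box\Phi=0$ with data $(\psi_0,\psi_1)$. Then $\Phi_t=\sum_{\xi\in\cC}z_\xi e^{i(k\cdot x+\lambda t)}$, where $z_{-\xi}=\overline{z_\xi}$ and $0<\sum\lambda^2|z_\xi|<\infty$. Moreover,
\[
\cN(\Phi)=2i\sum_{\xi',\xi''\in\cC}\Big((\beta-\beta_3)\lambda''+\beta_3\frac{k'\cdot k''}{\lambda'}\Big)z_{\xi'}z_{\xi''}\,e^{i((k'+k'')\cdot x+(\lambda'+\lambda'')t)} .
\]
If $\xi'+\xi''\in\cC$, then $k'\cdot k''=\lambda'\lambda''$, so $\xi'$ and $\xi''$ are parallel. This is the familiar collinearity of acoustic resonances; cf.~\cite{Masmoudi}. By the Riemann--Lebesgue lemma and dominated convergence, as $\ell\to\infty$,
\begin{equation}\label{limits}
\cA_\xi\Delta\Phi_t\to-\lambda^2z_\xi,\qquad\cA_\xi\cN(\Phi)\to i\beta\lambda Z_\xi,\qquad Z_\xi:=\sum_{\xi'+\xi''=\xi}z_{\xi'}z_{\xi''} .
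\end{equation}

Let $m_1,m_2\ge0$ with $m_1+m_2=1$. We claim that $-m_1\lambda^2z_\xi+im_2\beta\lambda Z_\xi\ne0$ for some $\xi\in\cC$. Choose a line through the origin on which $z$ does not vanish identically. It meets $\cC$ in the nonzero integer multiples of some $\xi_0=(k_0,\lambda_0)$. The function $u(x)=\sum_{j\neq0}z_{j\xi_0}e^{ijx}$ on $\T$ is real, nonzero, of class $C^2$, and of mean zero. If the claim fails, then
\[
m_1\lambda_0^2u''+m_2\beta\lambda_0(u^2)'=0 .
\]
Testing with $u$ gives $m_1=0$. Then $u^2$ is constant, so $u$ is constant, which is a contradiction. By compactness of the set of pairs $(m_1,m_2)$, there are a finite set $\cC_0\subset\cC$ and $c_2>0$ such that
\begin{equation}\label{nondeg}
\max_{\xi\in\cC_0}\big|-m_1\lambda^2z_\xi+im_2\beta\lambda Z_\xi\big|\ge2c_2(m_1+m_2)\qquad\text{for all }m_1,m_2\ge0 .
\end{equation}

\emph{The size of the defect.} Let $\phi$ be the solution of \eqref{R} with data $(\psi_0,\psi_1)$, and let $\ell=\eta/\sigma$ with $0<\eta\le\min\{T,T_0\}$. By \eqref{bounds} and the energy inequality for $\Box$, we have $\|\partial(\phi-\Phi)\|_4\lesssim\eta$ on $[0,\ell]$. Hence $\Delta\phi_t-\Delta\Phi_t$ and $\cN(\phi)-\cN(\Phi)$ are $O_0(\eta+\sigma)$ there. We fix $\eta$ small and then take $\sigma_0$ small, so that $\ell$ is large. By \eqref{limits} and \eqref{nondeg},
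\[
\max_{\xi\in\cC_0}\big|\cA_\xi\big(m_1\Delta\phi_t+m_2\cN(\phi)\big)\big|\ge c_2(m_1+m_2)\qquad\text{for all }m_1,m_2\ge0 .
\]
We use this with $(m_1,m_2)=(\nu,\eps)$, $(\chi,0)$, and $(0,\eps)$. In view of \eqref{defects} and \eqref{av2}, we obtain in all three cases
\begin{equation}\label{Glower}
\max_{\xi\in\cC_0}|\cA_\xi G[\phi]|\gtrsim\sigma e .
\end{equation}

\emph{Conclusion.} Let $D=\sup_{[0,\ell]}\|\partial(\psi-\phi)\|_0$. By Theorem~\ref{Thm:Upper} for \eqref{R}, we have $\cE[\psi]\ge D-C\sigma$. Since $e\le1$, we may assume $D\le1$. Let $\mathcal M(\cdot)$ denote the right-hand side of the equation solved by $\psi$. Then
\[
G[\phi]=\Box(\psi-\phi)-\big(\mathcal M(\psi)-\mathcal M(\phi)\big)-Ey_0,
\]
where the last term is present only for \eqref{J}. We have
\[
|Q(\psi)-Q(\phi)|_*+|\psi_t\nabla\psi-\phi_t\nabla\phi|_*\lesssim D .
\]
The divergence form in \eqref{Nforms}, Lemma~\ref{Lem:R}(i), and \eqref{av1} therefore give $|\cA_\xi(\mathcal M(\psi)-\mathcal M(\phi))|\lesssim\sigma D$. As $\ell^{-1}=\sigma/\eta$, it follows from \eqref{av1} that $|\cA_\xi G[\phi]|\lesssim\sigma D+\sigma^2$. Comparison with \eqref{Glower} yields $e\lesssim D+\sigma$.
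\end{proof}

Together, Theorems~\ref{Thm:Upper} and~\ref{Thm:Lower} show that $\cE[\psi]+\sigma\asymp\sigma+e$, which is \eqref{summary}. We record what this means for a fixed nonzero wave as $\sigma\to0$ with bounded $\Theta$, counting errors up to $O(\sigma)$.
\begin{itemize}
\item The error of \eqref{J} tends to zero if and only if $\tau^\alpha(\eps+\nu)/\sigma\to0$.
\item If $\delta\asymp\eps$ and $\tau^\alpha=O(\eps)$, as in~\cite{Jordan,KN22}, the error of \eqref{J} is $O(\eps)$. This justifies the formal derivations. However, \eqref{K} is then equally accurate.
\item Equation \eqref{J} has an error of smaller order than \eqref{K} if and only if $\eps+\nu\ll\chi\ll\tau^\alpha$.
\item If $\tau\asymp1$, the error of \eqref{J} is at least of the order of the error of the linear equation \eqref{L}.
\end{itemize}

\section{Loss of uniform estimates above the threshold}\label{Sec:Unstable}

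It remains to show that the condition on $\Theta$ in Theorem~\ref{Thm:J} is needed. Plane waves suffice for this.

\begin{theorem}[Instability above the threshold]\label{Thm:Unstable}
Let $d=1$, $\alpha\in(0,1)$, and $\beta\ne0$. For all $M_1,T>0$, there exist $\Theta_1,\sigma_0>0$ with the following property. If $\sigma\le\sigma_0$, $\eps\le\tau^\alpha\le1$, and $\Theta\ge\Theta_1$, then there is an integer $n$ such that the data
\[
\psi_1=\partial_x\psi_0=\cos x+n^{-6}\cos nx
\]
satisfy \eqref{data} with an absolute constant $M$, but \eqref{J} has no solution with $\partial\psi\in\cU(T/\eps)$ and $\sup_t\|\partial\psi\|_6\le M_1$.
\end{theorem}

\begin{proof}
Let $\Lambda\ge3$ be a large number, to be fixed at the end, and let $n=\lceil\Lambda\tau^{-\alpha/(1+\alpha)}\rceil$. Then $\eps n\le2\Lambda\eps^{\alpha/(1+\alpha)}$ and $\delta n^2/\eps\le4\Lambda^2\Theta^{-1/(1+\alpha)}$. We choose $\sigma_0$ and $\Theta_1$, depending on $\Lambda$, so that
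\begin{equation}\label{nchoice}
\eps n\le1,\qquad\delta n^2\le\eps .
\end{equation}
In particular, $\delta n/\sigma\le1$, and \eqref{data} holds with an absolute constant.

Suppose that a solution as in the statement exists. The constants below may depend on $M_1$ but not on $\Lambda$. For functions of $(t,x)$, the symbol $O(\cdot)$ refers to the $L^2(\T)$ norm at time $t$.

\emph{The long wave.} Let $y=\Box\psi$, $\partial_\pm=\partial_t\mp\partial_x$, and $u_\pm=\psi_t\pm\psi_x$. Then
\[
\partial_\pm u_\pm=y,\qquad\cN_0(\psi)=A_+\partial_xu_++A_-\partial_xu_-,\qquad A_\pm=\beta_3\psi_x\pm(\beta-\beta_3)\psi_t .
\]
By \eqref{Nforms}, equation \eqref{J} reads
\[
y-2\eps\beta_1\cR(\psi_ty)=\delta\cR\psi_{txx}+\eps\cR\cN_0(\psi).
\]
For small $\eps$, a Neumann series inverts the operator on the left in both $L^\infty(H^4)$ and $L^\infty(H^5)$. Therefore
\begin{equation}\label{ysplit}
y=O_4(\delta)+O_5(\eps).
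\end{equation}
In particular, $A_\pm$ and their first derivatives are bounded. Integration along characteristics gives $|A_+-\beta\cos(x+t)|\lesssim n^{-6}+\eps t$. Fix a nonzero real $\zeta_0\in C^\infty(\T)$ supported where $\beta\cos x\ge|\beta|/2$, and put $\zeta=\zeta_0(x+t)$. There is an $\eta\in(0,T]$, independent of $\Lambda$, such that for large $\Lambda$
\begin{equation}\label{positive}
A_+\ge|\beta|/4\quad\text{on }\operatorname{supp}\zeta,\qquad0\le t\le\eta/\eps .
\end{equation}

\emph{The short wave.} Let $\varphi$ be a smooth even function supported in $\{1/2\le|k|\le2\}$ with $\varphi(1)=1$. Let $\cP$ be the Fourier multiplier with symbol $k^6\varphi(k/n)$, and set $W_\pm=\cP u_\pm=O(1)$. For $0\le j\le2$, we have $\|\cP f\|_0\lesssim n^j\|f\|_{6-j}$. So \eqref{nchoice} and \eqref{ysplit} give
\[
\partial_\pm W_\pm=\cP y=O(1),\qquad\cP(\psi_ty)=O(1),\qquad\delta\cP\psi_{txx}=O(\eps).
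\]
The values of the symbol of $\cP$ at $k$ and $l$ differ by at most $C|k-l|(|k-l|^5+|l|^5)$. Young's inequality for Fourier series then gives $\|[\cP,A_\pm]\partial_xu_\pm\|_0\lesssim\|A_\pm\|_6\|u_\pm\|_6$. Consequently,
\begin{equation}\label{W1}
\partial_+W_+=\eps\cR\big(A_+\partial_xW_++A_-\partial_xW_-\big)+O(\eps).
\end{equation}

We next replace the memory by a Fourier multiplier. For $r>0$, let $z_\pm=(r\pm\partial_x)^{-1}\partial_xW_\pm$. Both $z_\pm$ and $\partial_\pm z_\pm$ are $O(1)$, uniformly in $r$. Since $r+\partial_t=(r\pm\partial_x)+\partial_\pm$,
\[
(r+\partial_t)(A_\pm z_\pm)=A_\pm\partial_xW_\pm+O(1).
\]
We apply $\cR_r$, use $\cR_r(r+\partial_t)f=rf-re^{-rt}f(0)$, and integrate in $r$. This gives
\begin{equation}\label{W2}
\cR(A_\pm\partial_xW_\pm)=A_\pm\widehat R(\pm\partial_x)\partial_xW_\pm+O(1+R(t)).
\end{equation}

The counter-propagating term is a derivative along characteristics. Indeed, let $V=\widehat R(-\partial_x)W_-$. Then $V$ and $\partial_-V$ are $O(1)$. Since $2\partial_x=\partial_--\partial_+$, we have $2A_-\partial_xV=-\partial_+(A_-V)+O(1)$. By \eqref{W1} and \eqref{W2}, the function $W=W_++\frac\eps2A_-V$ satisfies
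\begin{equation}\label{W3}
\partial_+W=\eps A_+\cQ W_++O\big(\eps(1+R(t))\big),\qquad\cQ=\widehat R(\partial_x)\partial_x .
\end{equation}

\emph{Growth.} By \eqref{stieltjes}, the symbol $ik\widehat R(ik)$ of $\cQ$ vanishes at $k=0$ and has Lipschitz constant at most $1$. Its real part is
\[
\omega(k)=\int_0^\infty\frac{rk^2}{r^2+k^2}\dm=\frac{\tau^\alpha|k|^{1+\alpha}\sin(\alpha\pi/2)}{|1+(i\tau k)^\alpha|^2}.
\]
It increases with $|k|$, and $0\le\omega(k)\le|k|$. Put $\omega_n=\omega(n/4)$. Since $\tau^\alpha n^{1+\alpha}\ge\Lambda^{1+\alpha}$ and $\tau n\le2\Lambda$, we have
\begin{equation}\label{rate}
\omega_n\gtrsim\Lambda^{1-\alpha}.
\end{equation}

Let $H(t)=\|\zeta W\|_0^2$ and $\gamma=\zeta\sqrt{A_+}$. By \eqref{positive}, $\|\gamma\|_2\lesssim1$ for $t\le\eta/\eps$. The Lipschitz bound on the symbol and Young's inequality show that $[\cQ,\gamma]$ is uniformly bounded on $L^2$. Further, $\partial_+\zeta=0$, $W-W_+=O(\eps)$, and $\cQ W_+=O(n)$. Hence \eqref{W3} and \eqref{nchoice} give
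\[
H'\ge2\eps\langle\cQ(\gamma W_+),\gamma W_+\rangle_0-C\eps(1+R(t)).
\]
The frequencies of $W_+$ satisfy $|k|\ge n/2$. The part of $\gamma W_+$ with $|k|<n/4$ thus involves only frequencies of $\gamma$ of size at least $n/4$, and it is $O(1/n)$. Using \eqref{positive}, $\omega_n\le n$, and $\eps n\le1$, we obtain
\[
\langle\cQ(\gamma W_+),\gamma W_+\rangle_0\ge\omega_n\big(\|\gamma W_+\|_0^2-Cn^{-2}\big)\ge\tfrac{|\beta|}4\omega_nH-C .
\]
Therefore $H'\ge\frac{|\beta|}2\eps\omega_nH-C\eps(1+R(t))$. Since $\int_0^\infty R=1$, integration yields
\[
H(\eta/\eps)\ge e^{|\beta|\eta\omega_n/2}\big(H(0)-C\omega_n^{-1}-C\eps\big).
\]
Here $W(0)=2\cos nx$, so $H(0)\to2\|\zeta_0\|_0^2>0$ as $\Lambda\to\infty$, while $\eps\le1/\Lambda$. By \eqref{rate}, the right-hand side tends to infinity with $\Lambda$. On the other hand, $H\lesssim1$. This is a contradiction once $\Lambda$ is large in terms of $M_1$ and $T$.
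\end{proof}

By Proposition~\ref{Prop:Sym}, the flow and the solution of \eqref{R} with the same data stay uniformly bounded in $H^6$ on $[0,T_0/\eps]$, whatever the value of $\Theta$. The instability is therefore created by the passage from \eqref{R} to \eqref{J}. Theorem~\ref{Thm:Unstable} concerns the loss of uniform regularity; it does not determine the $L^2$ error above the threshold, where only the lower bound of Theorem~\ref{Thm:Lower} is available.

\end{document}
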